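\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Smo}{\mathbb{S}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Nr}{\mathrm{N}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Sl}{\mathrm{Sl}}
\newcommand{\End}{\mathrm{End}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Density of quasi-isogenies]{A direct proof of the density of quasi-isogenies in Morava stabilizer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N. Naumann attached to each prime $p$ and each $n\ge 3$ an $n$-dimensional abelian variety $A/\F_{p^n}$ such that, for explicit primes $l$, the group $\End(A)[1/l]^*$ is dense in the $n$-th Morava stabilizer group. We give a short proof of this theorem and of the general result on units of maximal orders behind it. The proof does not use strong approximation for algebraic groups, the norm theorem, group-schemes, or generators and normal subgroups of local groups. It rests on the observation that the finiteness of the class number lets one move a suitable global element into a given order by a conjugation which is $p$-adically close to the identity.
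\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Morava stabilizer group $\Smo_n$ is the unit group of the maximal order in the central skew-field of invariant $1/n$ over $\Q_p$. Its continuous cohomology is the algebraic input to $K(n)$-local homotopy theory, and one would like to replace it by a dense subgroup coming from geometry. At height two, M. Behrens and T. Lawson \cite[Theorem 0.1]{BL} obtained such a subgroup (up to index two if $p=2$) from the isogenies of a super-singular elliptic curve. For all $n\ge 3$ and all $p$, N. Naumann \cite[Theorem 25]{N} showed that
\begin{equation}\label{denseintro}
\left(\End_{\F_{p^n}}(A)\left[\frac1l\right]\right)^*\subseteq\Smo_n
\end{equation}
is dense. Here $A$ is any abelian variety with maximal endomorphism ring in the simple isogeny class given by a root of $t^2-pt+p^n$, and $l$ is any prime which topologically generates $\Z_p^*$, or $l=5$ if $p=2$. We reprove this in full as Theorem \ref{main}.

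Put $D=\End_{\F_{p^n}}(A)\otimes\Q$. The proof in \cite{N} combines strong approximation for $\Sl_1(D)$, the norm theorem, a study of the fibers of an integral model of $\Sl_1(D)$, and results of Lang and Nisnevich on torsors. A routine ad\`elic argument, of the kind explained in \cite{Y}, avoids the integral model, but it leaves the whole difficulty inside the strong approximation theorem. For $\Sl_1(D)$ that theorem is due to M. Eichler \cite{E}; see also R. Swan's more elementary treatment \cite{S}.

The proofs of strong approximation with which we are familiar have two stages. First one finds, in the closure of the global points, either local elements which are known only up to conjugacy (\cite{K}, \cite[III.4]{V}) or some unspecified open subgroup (\cite[Section 7.4]{PR}). Then one obtains the remaining elements by group theory, through normal subgroups or subgroups of finite index of the local groups, cf. \cite[\S 2]{Ra}. The proof in \cite{BL} has the same shape, its second stage being the computation of a Frattini quotient.

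Our proof has no second stage. To approximate a local element $x$ of norm one, fix a small compact open subgroup $U$. The finiteness of the class number gives an integer $m$ such that every global element $1+mz$, with $z$ integral, can be conjugated into the order \emph{by an element of $U$}. By prescribing its characteristic polynomial, we find such a global element of norm one in $UxU$. The conjugation does not move it out of $UxU$, so it yields the required unit.

Apart from Honda--Tate theory, which is needed to define $A$, the global results used for (\ref{denseintro}) are the Chinese remainder theorem, the finiteness of the class number, and the local-global principle for splitting fields. None of these asserts that units exist: they hold equally for a definite quaternion algebra over $\Q$, whose orders have finite unit groups.

We claim novelty only for the proof, and much of its material is classical. The idea of making a characteristic polynomial congruent to a power of $t-1$, modulo an integer which accounts for all ideal classes, goes back to Eichler, cf. \cite{E}, \cite[\S 34]{Re} and \cite{K}. So does the construction of an element of given norm from its polynomial, cf. \cite[\S 33]{Re}. The passage from norm one to other norms is standard. What we add is the control of the conjugating element in Proposition \ref{conj}, which makes the group theory unnecessary. We have not met this shortcut elsewhere, but have not been able to compare it with all classical accounts, \cite{S} in particular. The unitary variant \cite[Corollary 21]{N} is not treated here.

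Section \ref{arithmetic} contains the two propositions on which everything rests. In subsection \ref{unram} we combine them to determine the closure of the global units when $D$ splits at all infinite places. Subsection \ref{ram} removes this restriction and so recovers \cite[Theorem 9]{N}; it is not needed for (\ref{denseintro}). In section \ref{application} we construct $A$ and deduce the density of (\ref{denseintro}).

\section{Arithmetic}\label{arithmetic}

Let $D$ be a skew-field of reduced dimension $d\ge 2$ whose center is a number field $k$, and let $\Oh\subseteq D$ be a maximal order. We write $\chi_x$ for the reduced characteristic polynomial of $x$, and $\Nr(x)=(-1)^d\chi_x(0)$ for its reduced norm. The set of real places at which $D$ ramifies is denoted by $\Sigma$. It is empty in the application.

A subscript $v$ denotes completion at a place $v$ of $k$. For a finite set $T$ of finite places, $\Oh[1/T]$ is the ring of those elements of $D$ which lie in $\Oh_v$ for all finite $v\notin T$, and $\Oh_k[1/T]\subseteq k$ is defined likewise. For $T\neq\emptyset$ we put
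\[ k_T=\prod_{v\in T}k_v,\qquad D_T=\prod_{v\in T}D_v,\qquad \Oh_T=\prod_{v\in T}\Oh_v, \]
and embed $D$ diagonally in $D_T$. We use the following standard facts.

\begin{itemize}
\item[(A)] (Chinese remainder theorem) $\Oh_k[1/T]$ is dense in $k_T$. In particular, $D$ is dense in $D_T$.
\item[(B)] (Jordan--Zassenhaus, \cite[\S 26]{Re}) The full right $\Oh$-lattices in $D$ form finitely many orbits under left multiplication by $D^*$.
\item[(C)] (Albert--Brauer--Hasse--Noether, \cite[\S\S 28, 32]{Re}) If all completions of a finite extension $L/k$ split $D$, then $L$ splits $D$. In that case $d$ divides $[L:k]$, and if $[L:k]=d$, then $L$ embeds in $D$ over $k$.
\item[(D)] (Local norms, \cite[\S\S 14, 17, 33]{Re}) For finite $v$ we have $\Nr(D_v^*)=k_v^*$ and $\Nr(\Oh_v^*)=\Oh_{k,v}^*$.
\item[(E)] (Scaling) An element of $k_T^*$ near $1$ is the $d$-th power of an element $c$ near $1$. As $\Nr(cx)=c^d\Nr(x)$, any small change in the norm of $x\in D_T^*$ can be effected by a scalar factor near $1$.
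\end{itemize}

\subsection{Conjugating into the order}

\begin{prop}\label{conj}
For every open subgroup $U\subseteq\Oh_T^*$ there is an integer $m\ge 1$ with the following property. If $z\in D$ is integral over $\Oh_k[1/T]$, then
\[ m\,\delta z\delta^{-1}\in\Oh[1/T]\quad\text{for some }\delta\in D^*\cap U. \]
\end{prop}

\begin{proof}
Let $\mathcal L$ be the set of full right $\Oh$-lattices $I\subseteq D$ with $I_v=\Oh_v$ for all $v\in T$. If $\delta\in D^*$ carries one member of $\mathcal L$ to another, then $\delta\in\Oh_T^*$. By (B), the group $D^*\cap\Oh_T^*$ therefore has finitely many orbits on $\mathcal L$. So does its subgroup $D^*\cap U$, which has finite index because $\Oh_T^*$ is compact. Let $I_1,\dots,I_h$ represent the orbits of $D^*\cap U$. Choose an integer $e\ge1$ with $e\Oh\subseteq I_j\subseteq e^{-1}\Oh$ for all $j$, and put $m=e^2$.

Given $z$, set $I_v=\Oh_{k,v}[z]\,\Oh_v$ for $v\notin T$. This is a lattice because $z$ is integral, and it equals $\Oh_v$ for almost all $v$. Hence these are the completions of some $I\in\mathcal L$. Choose $\delta\in D^*\cap U$ and $j$ with $\delta I=I_j$. For $v\notin T$ we have $zI_v\subseteq I_v$, and so
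\[ \delta z\delta^{-1}e\in \delta z\delta^{-1}I_{j,v}\subseteq I_{j,v}\subseteq e^{-1}\Oh_v. \qedhere\]
\end{proof}

\subsection{Characteristic polynomials}

For $u\in k^*$, let $P_u\simeq k_T^{d-1}$ be the space of monic polynomials of degree $d$ over $k_T$ with constant term $(-1)^du$.

\begin{prop}\label{poly}
Assume that $T$ contains the finite places at which $D$ ramifies. Let $W\subseteq D_T^*$ be an open set containing an element of norm $u\in k^*$. Then there is a non-empty open set $V\subseteq P_u$ with the following property. Every $f\in V\cap k[t]$ which has no root in $k_v$ for $v\in\Sigma$ equals $\chi_y$ for some $y\in D\cap W$.
\end{prop}

\begin{proof}
Call $x\in D_T$ regular if all the polynomials $\chi_{x_v}$ are separable. The regular elements form a dense open set which is stable under $k_T^*$. By (E), $W$ contains a regular element of norm $u$, so after shrinking $W$ we may assume that all its elements are regular. Put
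\[ V=\{\chi_x\mid x\in W,\ \Nr(x)=u\}\neq\emptyset. \]

To see that $V$ is open, let $x\in W$. The algebra $k_T[x]$ is a product of local fields, in each of which $x$ is a simple root of $\chi_x$. By Hensel's lemma, every monic $f$ of degree $d$ close to $\chi_x$ has a root $x'\in k_T[x]$ close to $x$, hence in $W$. Since $x'$ is regular, $f=\chi_{x'}$.

Now let $f=\chi_x$, with $x\in W$, be as in the statement, and let $L=k(\lambda)$ for a root $\lambda$ of $f$. We check that $L_w$ splits $D$ for every place $w$ of $L$. Let $v$ be the place of $k$ below $w$. If $v\notin T\cup\Sigma$, then $D_v$ is already split. If $v\in\Sigma$, then $L_w=\C$. If $v\in T$, write $D\otimes_kL_w\simeq\M_r(\Delta)$ with $\Delta$ a skew-field of reduced dimension $s=d/r$. Row and column reduction over $\Delta$ shows that every element of this algebra, viewed as a $d\times d$ matrix over $\overline{L_w}$, has rank divisible by $s$. But $x_v-\lambda$ has rank $d-1$, so $s=1$.

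Since $[L:k]\le d$, it follows from (C) that $f$ is irreducible and has a root $y\in D$. Thus $\chi_y=f$.

It remains to move $y$ into $W$. For $v\in T$, the elements $y$ and $x_v$ have the same $d$ distinct eigenvalues, so they are conjugate over $\overline{k_v}$. Hence the polynomial $\Nr$ is not identically zero on the $k_v$-vector space $\{g\in D_v\mid gy=x_vg\}$, and they are conjugate in $D_v$. The open set $\{g\in D_T^*\mid gyg^{-1}\in W\}$ is therefore non-empty. By (A) it contains some $g\in D^*$, and we replace $y$ by $gyg^{-1}$.
\end{proof}

\section{Approximation of local units}\label{approxlocal}

Fix a finite place $\p$ of $k$ and a finite set $S$ of finite places with $\p\notin S$. Assume that there is a place $v_0$, either infinite or in $S$, such that $D_{v_0}$ is not a skew-field. This is automatic if $\Sigma=\emptyset$. Put
\[ X=\{u\in\Oh_k[1/S]^*\mid u\text{ is positive at all }v\in\Sigma\}, \]
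and let $\overline X$ be the closure of $X$ in $\Oh_{k,\p}^*$.

\begin{theorem}[{\cite[Theorem 9]{N}}]\label{approx}
An element $x\in\Oh_\p^*$ lies in the closure of $\Oh[1/S]^*$ if and only if $\Nr(x)\in\overline X$.
\end{theorem}

The condition is necessary, because $\Nr$ is continuous and maps $\Oh[1/S]^*$ into $X$. For the signs, recall that invertible matrices over the real quaternions have positive reduced norm. We now prove that it is sufficient.

\subsection{No ramification at infinity}\label{unram}

In this subsection we assume that $\Sigma=\emptyset$.

\begin{prop}\label{normone}
If $T$ contains the finite places at which $D$ ramifies, then every $x\in D_T$ of norm one is a limit of elements of $\Oh[1/T]$ of norm one.
\end{prop}

\begin{proof}
The sets $UxU$, for open subgroups $U\subseteq\Oh_T^*$, form a basis of open neighborhoods of $x$. Fix $U$. Take $m$ from Proposition \ref{conj}, and take $V$ from Proposition \ref{poly} with $W=UxU$ and $u=1$. By (A), the group $m^d\Oh_k[1/T]$ is dense in $k_T$, so $V$ contains a polynomial
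\begin{equation}\label{f}
f=(t-1)^d+m^d\sum_{i=1}^{d-1}a_it^i,\qquad a_i\in\Oh_k[1/T].
\end{equation}
Choose $y\in D\cap UxU$ with $\chi_y=f$, and write $y=1+mz$. Dividing the equation $f(y)=0$ by $m^d$ gives
\[ z^d+\sum_{i=1}^{d-1}a_i(1+mz)^i=0, \]
so $z$ is integral over $\Oh_k[1/T]$. By the choice of $m$, there is $\delta\in D^*\cap U$ with
\[ \delta y\delta^{-1}=1+m\,\delta z\delta^{-1}\in\Oh[1/T]. \]
This element has norm one, and it lies in $UxU$ because $\delta\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx} for $\Sigma=\emptyset$]
By (E), it suffices to approximate those $x\in\Oh_\p^*$ whose norm $u$ lies in $X$ itself. Let $T$ consist of $\p$ and the finite places at which $D$ ramifies. By (D), Proposition \ref{poly} applies to $W=D_T^*$, and by (A) the resulting set $V$ meets $k[t]$. This gives $b\in D$ with $\Nr(b)=u$. Enlarge $T$ so that $b\in\Oh[1/T]$.

Using (D) again, choose $\tilde x\in D_T$ of norm $u$ with $\tilde x_\p=x$ and $\tilde x_v\in\Oh_v$ for all $v\in T\setminus S$. By Proposition \ref{normone}, $\tilde xb^{-1}$ is the limit in $D_T$ of a sequence of elements $\gamma_i\in\Oh[1/T]$ of norm one. Then $\gamma_ib$ lies in $\Oh[1/T]$ and tends to $\tilde x$. For large $i$ it thus lies in $\Oh_v$ for $v\in T\setminus S$ as well, that is, $\gamma_ib\in\Oh[1/S]$. Its norm $u$ is a unit of $\Oh_k[1/S]$, so $\gamma_ib\in\Oh[1/S]^*$ by the Cayley--Hamilton theorem. Finally, $\gamma_ib$ tends to $x$ in $\Oh_\p^*$.
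\end{proof}

\subsection{Ramified real places}\label{ram}

Now let $\Sigma\ne\emptyset$, so that $d$ is even. We used the assumption $\Sigma=\emptyset$ only when choosing a polynomial $f\in V$, once in (\ref{f}) and once in the construction of $b$. Both times its constant term $u$ is positive at $\Sigma$. It is enough to arrange that $f$ also has no root in $k_v=\R$ for $v\in\Sigma$. There are two cases.

\smallskip
1) $d\ge4$. Choose $f$ as before. For $v\in\Sigma$, the real function $f(t)/t^2$ tends to $+\infty$ as $t\to0$ and as $t\to\pm\infty$, so it is bounded below. Hence $f+ct^2$ has no real root at any $v\in\Sigma$ if the integer $c>0$ is large. If $c$ is also sufficiently divisible, then $f+ct^2$ still lies in $V$, and it has the form (\ref{f}) if $f$ does. The rest of subsection \ref{unram} is unchanged.

\smallskip
2) $d=2$. Here $D$ splits at $v_0$. Thus $v_0\notin\Sigma$ and, as $v_0\neq\p$, we can keep $v_0$ out of $T$. Put $T'=T\cup\{v_0\}$ if $v_0$ is finite, and $T'=T$ otherwise. In place of (A) we use the approximation theorem for the additive group \cite[\S 15]{C}: since $v_0\notin T\cup\Sigma$, the ring $\Oh_k[1/T']$ is dense in $k_T\times\prod_{v\in\Sigma}k_v$. The same then holds for $-2+m^2\Oh_k[1/T']$, for any $m\ge1$. So $V$ contains a polynomial
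\[ f=t^2+at+u\quad\text{with}\quad a\in-2+m^2\Oh_k[1/T']\quad\text{and}\quad a^2<4u\text{ at all }v\in\Sigma. \]
It has no real root at $\Sigma$, and for $u=1$ it has the form (\ref{f}) with $a_1\in\Oh_k[1/T']$.

If $T'=T$, nothing else changes. Otherwise, in the proof of Proposition \ref{normone} we apply Proposition \ref{conj} to $T'$ and $U\times\Oh_{v_0}^*$, and obtain approximating elements in $\Oh[1/T']$. In the proof of Theorem \ref{approx} we enlarge $T$ only until $b\in\Oh[1/T']$. Then $\gamma_ib\in\Oh[1/T']$, and since $v_0\in S$ we still get $\gamma_ib\in\Oh[1/S]^*$ for large $i$.

\smallskip
This completes the proof of Theorem \ref{approx}.\qed

\section{Application to the Morava stabilizer group}\label{application}

Fix a prime $p$ and an integer $n\ge3$. Let $\pi$ be a root of $t^2-pt+p^n$, and put $k=\Q(\pi)$. The isogeny class below is that of \cite[Proposition 23]{N}, where it is credited to Behrens and Lawson. We include the verification for completeness.

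\begin{prop}\label{isog}
The field $k$ is imaginary quadratic and $p$ splits in it. There is a simple abelian variety $A/\F_{p^n}$ with Frobenius $\pi$ such that $\Oh=\End_{\F_{p^n}}(A)$ is a maximal order in $D=\Oh\otimes\Q$. Every such $A$ is geometrically simple of dimension $n$. The skew-field $D$ has center $k$ and reduced dimension $n$, and its invariant at one of the primes $\p$ above $p$ is $1/n$.
\end{prop}

\begin{proof}
We have $p^2-4p^n<0$ and $\pi\overline\pi=p^n$, so $k$ is imaginary quadratic and $\pi$ is a $p^n$-Weil number. By the Newton polygon, the roots of $t^2-pt+p^n$ have the distinct $p$-adic valuations $1$ and $n-1$. Hence $p\Oh_k=\p\overline\p$ with $v_\p(\pi)=1$ and $v_{\overline\p}(\pi)=n-1$.

By Honda--Tate theory \cite{MW}, $\pi$ determines an isogeny class of simple abelian varieties over $\F_{p^n}$. Their endomorphism algebra $D$ has center $k$, is split away from $p$, and has invariant $[k_v:\Q_p]\,v(\pi)/v(p^n)$ at $v\mid p$. Their dimension is $d\,[k:\Q]/2$. Here the two invariants are $1/n$ and $(n-1)/n$, so both $d$ and the dimension equal $n$. Every maximal order of $D$ is the endomorphism ring of a member of the class \cite[Theorem 3.13]{W}.

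Finally, $\pi^j$ has different valuations at $\p$ and $\overline\p$ for all $j\ge1$, so $\Q(\pi^j)=k$. An endomorphism of $A$ over $\overline\F_p$ commutes with some $\pi^j$, hence with $\pi$, and is thus defined over $\F_{p^n}$. Therefore $A$ is geometrically simple.
\end{proof}

As $k_\p=\Q_p$, the ring $\Oh_\p$ is the maximal order of the central skew-field of invariant $1/n$ over $\Q_p$. In other words, $\Oh_\p^*=\Smo_n$.

\begin{theorem}[{\cite[Theorem 25]{N}}]\label{main}
Let $A$ be any abelian variety as in Proposition \ref{isog}. If $p$ is odd, let $l$ be any prime which topologically generates $\Z_p^*$, and if $p=2$, let $l=5$. Then the canonical inclusion
\[ \left(\End_{\F_{p^n}}(A)\left[\frac1l\right]\right)^*\hookrightarrow\Oh_\p^*=\Smo_n \]
has dense image.
\end{theorem}

For odd $p$ the admissible $l$ are the prime primitive roots modulo $p^2$, and there are infinitely many of them by Dirichlet's theorem.

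\begin{proof}
The field $k$ has no real place, so $\Sigma=\emptyset$ and subsection \ref{unram} applies. Let $S$ be the set of places above $l$. Then $\Oh[1/S]=\Oh[1/l]$, and $X=\Oh_k[1/l]^*$ contains $\pm l^{\Z}$. By the choice of $l$, this group is dense in $\Z_p^*=\Oh_{k,\p}^*$. By Theorem \ref{approx}, every element of $\Oh_\p^*$ lies in the closure of $\Oh[1/l]^*$.
\end{proof}

\end{document}
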